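\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs,mathtools,enumitem,hyperref}
\usepackage[centering]{geometry}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
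\newcommand{\ZA}{Z^{\mathrm{A}}}
\newcommand{\ZB}{Z^{\mathrm{B}}}
\newcommand{\ZC}{Z^{\mathrm{C}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*}

\title[Cotangent bundles of nilpotent orbits]{Failure of finite generation and of symplectic singularities for cotangent bundles of nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the affine closure of the cotangent bundle of a nilpotent orbit is rarely a symplectic variety, contrary to an expectation of Fu and Liu. In a classical Lie algebra, this property forces every Jordan block to have size at most $10$, and at most $5$ in type A. Moreover, for the regular orbit in $\fsl_n$ with $n\geq 6$, and in every classical simple Lie algebra of rank at least seven, the ring of regular functions on the cotangent bundle is not finitely generated, and the ring of differential operators on the nilpotent cone is not simple. The obstruction comes from transverse slices that carry no symmetric tensor of negative degree.
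\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nilpotent orbits in a complex semisimple Lie algebra $\fg$ are homogeneous symplectic manifolds with a very well-behaved boundary. If $\cO$ is such an orbit, then its ring $\sO(\cO)$ of regular functions is finitely generated, and the spectrum of this ring is a symplectic variety \cite{Pan91,Bea00}. Here, following Beauville, a normal variety is \emph{symplectic} if its smooth locus has a symplectic form whose pull-back to a resolution is regular. One would like to know whether this good behaviour passes from functions to symmetric tensors and differential operators on $\cO$. Geometrically, the question concerns the \emph{affine closure}
\[
\overline{T^*\cO}^{\aff}\coloneqq \Spec \sO(T^*\cO).
\]

For the minimal orbit, the answer is positive. Generalizing Gannon's theorem on the basic affine space \cite{Gan24}, Fu and Liu proved that $\overline{T^*\cO_{\min}}^{\aff}$ is a symplectic variety \cite[Theorem~1.2]{FL25}. In type A they described it as a Hamiltonian reduction of a minimal orbit closure of type D \cite{FL26}, in parallel with a result of Levasseur and Stafford on differential operators \cite{LS99}. It is also known that $\sO(\cO_{\min})$ is a simple module over the ring $\cD(\cO_{\min})$ of differential operators \cite[Corollary~1.4]{LS06}.

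In \cite[\S\,4.1]{FL25}, Fu and Liu suggested that $\overline{T^*\cO}^{\aff}$ should be a symplectic variety for every nilpotent orbit. We show that this is false for all but a thin set of orbits. For $\fg$ equal to $\fsl_N$, $\fso_N$ or $\fsp_N$, we write $\cO_\lambda$ for a nilpotent orbit with Jordan blocks of sizes $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$, the sequence being extended by zeros.

\begin{thm}\label{t.not-symplectic}
Assume that $\overline{T^*\cO_\lambda}^{\aff}$ is a symplectic variety.
\begin{enumerate}
\item If $\fg=\fsl_N$, then $\lambda_1\leq 5$, and the Jordan blocks have at most three different sizes.
\item If $\fg=\fso_N$ or $\fsp_N$, then $\lambda_1\leq 10$.
\end{enumerate}
\end{thm}

The bounds do not depend on $N$. In particular, at most $O(N^2)$ nilpotent orbits in $\fsl_N$ have the expected property. The same argument gives counterexamples in types $E_6$, $E_7$ and $E_8$ (see Proposition~\ref{p.subalgebra}). For many orbits the failure is more drastic, since the affine closure is not even of finite type:

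\begin{thm}\label{t.not-fg}
Assume that one of the following conditions holds.
\begin{enumerate}
\item\label{i.gapA} $\fg=\fsl_N$, and $\lambda_i-\lambda_{i+1}\geq 6$ for some $i$.
\item\label{i.four} $\fg=\fsl_N$, and the Jordan blocks have at least four different sizes.
\item\label{i.gapBCD} $\fg=\fso_N$ (resp.\ $\fsp_N$), and $\lambda_i-\lambda_{i+1}\geq 11$ for some $i$ such that $\lambda_i$ is odd (resp.\ even).
\end{enumerate}
Then the $\bC$-algebra $\sO(T^*\cO_\lambda)$ is not finitely generated. Moreover, $\sO(\cO_\lambda)$ is not a simple $\cD(\cO_\lambda)$-module, and $\cD(\cO_\lambda)$ is not a simple ring.
\end{thm}

\begin{cor}\label{c.regular}
The conclusions of Theorem~\ref{t.not-fg} hold for the regular nilpotent orbit in types
\[
A_r\ (r\geq 5),\qquad B_r\ (r\geq 5),\qquad C_r\ (r\geq 6),\qquad D_r\ (r\geq 7),
\]
and for every nilpotent orbit in $\fsl_N$ with a Jordan block of size at least $16$.
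\end{cor}

For $\cO=G/G_e$ we have $\sO(T^*\cO)=\sO(G\times\fg_e^{\perp})^{G_e}$. Thus Corollary~\ref{c.regular} gives naturally occurring rings of invariants of smooth affine varieties that are not finitely generated; for the regular orbit of $\mathrm{PGL}_6$, the acting group is $\mathbb{G}_a^5$. It also shows that the nilpotent cones in question are not quotients of smooth affine varieties by reductive groups, because simplicity as a module over differential operators passes to direct summands \cite[Proposition~3.1]{Smi95}.

The obstruction is local, and it sits at a non-zero point of the boundary of the orbit. In \S\,\ref{s.cones} we show that all the phenomena above occur once a transverse slice has no symmetric tensor of negative degree. The main step, in \S\,\ref{s.slices}, is to verify this for certain four-dimensional slices in the nilpotent cones of classical type. We expand a tensor along the torus fibres of an integrable system on the slice, and we bound the zeros and poles of an extremal coefficient. A second family of slices, which are hypertoric, is treated in \S\,\ref{s.hypertoric}. Finally, symplectic submanifolds transport the obstruction from regular orbits to all orbits with a large Jordan block.

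The absence of operators of negative degree goes back to the cubic cone of Bernstein, Gelfand and Gelfand \cite{BGG72}. The closest earlier work is that of Mallory \cite{Mal21}, who used symmetric tensors to find cones with rational singularities whose coordinate rings are not simple $\cD$-modules. Our slices of type A in \S\,\ref{s.slices} were studied in \cite{BBFJLS}, and the expansion we use is modelled on the abelianization of Coulomb branches \cite{BFN18}. To our knowledge, no nilpotent orbit was previously known to have any of the properties in Theorem~\ref{t.not-fg}, or to have a non-symplectic $\overline{T^*\cO}^{\aff}$.

\begin{rem}
We do not obtain a complete classification, and we do not claim that the numerical bounds are optimal. For example, the regular orbits in $\fsl_4$, in $\fsl_5$ and in the exceptional Lie algebras are not decided here. It would also be interesting to know whether $\sO(T^*\cO)$ can be finitely generated without $\overline{T^*\cO}^{\aff}$ being symplectic.
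\end{rem}

\section{Cones without tensors of negative degree}\label{s.cones}

In this section we isolate a property of cones, and we derive its consequences for any variety having such a cone as a transverse slice. We work over $\bC$.

\subsection{Setup}

For a normal affine variety $Z$, put
\[
S(Z)\coloneqq \sO(T^*Z_{\reg})=\bigoplus_{k\geq 0}\Hom(\Sym^k\Omega_Z,\sO_Z).
\]
Its elements are called \emph{tensors}, and $k$ is the \emph{order}. The tensors of a given order form a finite $\sO(Z)$-module. The formation of $S(Z)$ commutes with \'etale base change and with products, and regularity of a tensor can be tested in codimension one.

We denote by $\theta$ the Liouville $1$-form on a cotangent bundle. If $X$ is smooth and quasi-affine and $\sO(T^*X)$ is finitely generated, then $T^*X$ is an open subset of $\overline{T^*X}^{\aff}$ whose complement has codimension at least two \cite[Theorem~4.2]{Gro97}.

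By a \emph{cone} we mean a normal affine variety $Z$ of positive dimension whose coordinate ring is non-negatively graded, with only the constants in degree zero. Its vertex is denoted by $0$. The $\bC^*$-action lifts to $T^*Z_{\reg}$ and preserves $\theta$. A tensor $F$ has \emph{degree} $d$ if $F(t\cdot\zeta)=t^dF(\zeta)$. The Euler vector field is a non-zero tensor $h$ of order one and degree zero. It satisfies $h=\theta(\xi)$, where $\xi$ generates the lifted action.

We call a cone $Z$ \emph{non-negative} if $S(Z)$ has no non-zero element of negative degree. This property is unchanged when the grading is rescaled. The vertex of a non-negative cone is singular, since a smooth cone is an affine space and has vector fields of negative degree.

\begin{lem}\label{l.not-fg}
If $Z$ is a non-negative cone, then $S(Z)$ is not finitely generated.
\end{lem}

\begin{proof}
Suppose the contrary, and put $W=\Spec S(Z)$ and $U=T^*Z_{\reg}$. Let $W_0$ be the spectrum of the degree zero part of $S(Z)$. As the grading is non-negative, the fixed locus of $\bC^*$ in $W$ is a section of $W\to W_0$, and each fibre is contracted to its unique fixed point. There is no fixed point in $U$, so $\dim W_0\leq\dim W-2$.

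Let $\Phi$ be an irreducible component of a general fibre of $W\to W_0$. Then $\dim\Phi\geq 2$, the set $\Phi\setminus U$ has codimension at least two in $\Phi$, and $h$ is a non-zero constant $c$ on $\Phi$. The projective variety $\Proj\sO(\Phi)$ therefore contains an irreducible complete curve whose punctured cone lies in $U$. Let $\Sigma$ be the normalization of this punctured cone. It is a smooth surface, since $\bC^*$ acts on it without fixed points, and $C=\Sigma/\bC^*$ is a smooth projective curve.

Choose a homogeneous $g\in S(Z)$ of degree $k>0$ that does not vanish identically on $\Sigma$. It has at least one zero there. The rational form
\[
\frac{dg}{g}-\frac{k}{c}\,\theta
\]
on $\Sigma$ is invariant and annihilates $\xi$, so it comes from a rational $1$-form on $C$. This form has at least one pole, and all its poles are simple with positive residue. This contradicts the residue theorem.
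\end{proof}

The last step is Atiyah's observation that a line bundle of non-zero degree on a curve has no holomorphic connection \cite{Ati57}.

\subsection{Polar arcs}

Let $X$ be a smooth quasi-affine variety. A \emph{polar arc} for $X$ is a morphism $\gamma\colon\Spec\bC((t))\to T^*X$ such that
\[
\gamma^*\sO(T^*X)\subset\bC[[t]]\qquad\text{and}\qquad \gamma^*\theta\notin\bC[[t]]\,dt.
\]

\begin{lem}\label{l.arc}
Let $X$ be a smooth quasi-affine variety.
\begin{enumerate}
\item\label{i.arc1} If $X$ has a polar arc, then $\overline{T^*X}^{\aff}$ is not a symplectic variety.
\item\label{i.arc2} Assume that $X$ has a symplectic form $\omega$ whose restriction to a smooth locally closed subvariety $X'$ is non-degenerate. If $X'$ has a polar arc, then so does $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $W=\overline{T^*X}^{\aff}$ is a symplectic variety. It then has rational Gorenstein singularities \cite[Proposition~1.3]{Bea00}, so it is klt. Let $\widetilde W\to W$ be a log resolution that is an isomorphism over $W_{\reg}$. On a klt variety, every differential form on the smooth locus extends regularly to a log resolution \cite[Theorem~1.4]{GKKP}. Hence $\theta$ is regular on $\widetilde W$. A polar arc $\gamma$ extends to $\Spec\bC[[t]]\to W$, and this lifts to $\widetilde W$ by properness. Thus $\gamma^*\theta$ is regular, a contradiction.

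For \ref{i.arc2}, the two symplectic forms give an embedding
\[
T^*X'\cong TX'\subset TX\cong T^*X.
\]
It sends a covector on $X'$ to a covector on $X$ extending it, so it pulls back $\theta$ to $\theta$. The image of a polar arc is therefore a polar arc.
\end{proof}

\subsection{Smoothly equivalent singularities}

Two pointed varieties are \emph{smoothly equivalent} if there is a pointed variety with a smooth pointed morphism to each of them. This is an equivalence relation.

\begin{prop}\label{p.transfer}
Let $Y$ be a normal affine variety and $y\in Y$. Assume that $(Y,y)$ is smoothly equivalent to $(Z,0)$, where $Z$ is a non-negative cone. Then the following statements hold.
\begin{enumerate}
\item The algebra $S(Y)$ is not finitely generated.
\item The ring $\sO(Y)$ has a non-zero proper ideal stable under $\cD(Y)$, and $\cD(Y)$ is not simple.
\item The variety $Y_{\reg}$ has a polar arc.
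\end{enumerate}
\end{prop}

\begin{proof}
There are a pointed irreducible affine variety $(V,v)$ and \'etale morphisms
\[
Y\times\bA^a\longleftarrow V\longrightarrow Z\times\bA^b
\]
sending $v$ to $(y,0)$ and $(0,0)$, respectively. The algebra $S(V)$ is obtained by base change from either side.

(1) If $S(Y)$ is finitely generated, then so is $S(V)$. Hence its quotient $S(Z)\otimes_{\sO(Z)}\sO(V)$ is generated in orders at most $k$, for some $k$. Let $S'\subset S(Z)$ be the finitely generated subalgebra generated by the tensors of order at most $k$. In each order, $S(Z)/S'$ is a finite graded $\sO(Z)$-module which vanishes after base change to $V$. Its fibre at the vertex is then zero. By the graded Nakayama lemma $S'=S(Z)$, contrary to Lemma~\ref{l.not-fg}.

(2) The principal symbol of a non-zero homogeneous differential operator on $Z$ is a non-zero tensor of the same degree. So $\cD(Z)$ has no element of negative degree, and it preserves the ideal $\fm$ of the vertex. It follows that $\cD(Z\times\bA^b)$ preserves $\fm\sO(Z\times\bA^b)$.

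Differential operators extend uniquely along \'etale morphisms, and these extensions generate $\cD(V)$ over $\sO(V)$. Let $D$ be the extension of an operator on $Z\times\bA^b$, and let $f\in\fm$. The differential operator $\sO(V)\to\sO(V)/\fm\sO(V)$ sending $g$ to $D(fg)$ vanishes on $\sO(Z\times\bA^b)$, so it is zero by uniqueness. Thus $\fm\sO(V)$ is stable under $\cD(V)$. Its preimage $J$ in $\sO(Y)$ is a proper ideal stable under $\cD(Y)$. As the vertex is singular, $J$ contains a power of the ideal of the singular locus of $Y$, so $J\neq 0$. The annihilator of $\sO(Y)/J$ is a proper two-sided ideal of $\cD(Y)$ containing $J$.

(3) Choose $\zeta\in T^*Z_{\reg}$ with $h(\zeta)\neq0$, and consider the arc $(t\cdot\zeta,0)$ in $T^*Z_{\reg}\times T^*\bA^b$. All tensors are regular along it at $t=0$, and $\theta$ pulls back to $h(\zeta)\,dt/t$. The underlying arc in $Z\times\bA^b$ tends to $(0,0)$, so it lifts to a formal arc in $V$ centred at $v$. This yields a polar arc for $V_{\reg}$, and hence one for $Y_{\reg}\times\bA^a$. The coordinates on $T^*\bA^a$ are regular along the latter, so the pole of $\theta$ comes from its component in $T^*Y_{\reg}$.
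\end{proof}

\section{Four-dimensional slices in nilpotent cones}\label{s.slices}

The goal of this section is to exhibit non-negative cones among the slices in the nilpotent cones of $\fsl_n$, $\fsp_n$ and $\fso_n$.

\subsection{Setup}

We consider two varieties whose points are tuples of polynomials in a variable $z$. For $n\geq 4$, let
\[
\ZA_n\coloneqq\left\{(A,B,C)\ \middle|\
\begin{array}{l} A\text{ monic of degree }2,\quad \deg B,\ \deg C\leq 1,\\ BC\equiv z^n \bmod A\end{array}\right\}.
\]
For even $n\geq 8$, let
\[
\ZC_n\coloneqq\left\{(A,B)\ \middle|\
\begin{array}{l} A\text{ even and monic of degree }4,\quad \deg B\leq 3,\\ B(z)B(-z)\equiv z^n \bmod A\end{array}\right\}.
\]
We grade the coefficients by giving $z$ weight $2$ and requiring $A$, $B$ and $C$ to be homogeneous, with $B$ and $C$ of weight $n$. The following lemma is proved in Appendix~\ref{a.slices}.

\begin{lem}\label{l.slices}
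The varieties $\ZA_n$ and $\ZC_n$ are cones. For odd $n\geq7$, there is a cone $\ZB_n$ with a graded involution whose quotient is $\ZC_{n+1}$. The vertices of $\ZA_n$, $\ZC_n$ and $\ZB_n$ are smoothly equivalent to the nilpotent cones of $\fsl_n$, $\fsp_n$ and $\fso_n$ at elements of Jordan type $(n-2,2)$, $(n-4,4)$ and $(n-4,3,1)$, respectively.
\end{lem}

Until the end of \S\,\ref{ss.collision}, the letter $Z$ denotes $\ZA_n$ (type A) or $\ZC_n$ (type C), and $F\in S(Z)$ is a non-zero tensor of degree $d$.

\subsection{Expansion of a tensor}

On $\bC^4$ we use coordinates $(\alpha_1,\beta_1,\alpha_2,\beta_2)$ of degree one, and we put $s_i=\alpha_i\beta_i$. Set
\[
(m,\Delta)\coloneqq\begin{cases}(n,\ s_1-s_2)&\text{in type A},\\ (n-2,\ s_1^2-s_2^2)&\text{in type C}.\end{cases}
\]
The Chinese remainder theorem defines a graded morphism $\{\Delta\neq0\}\to Z$ as follows. In type A,
\[
A=(z-s_1)(z-s_2),\qquad B(s_i)=\alpha_i^m,\qquad C(s_i)=\beta_i^m.
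\]
In type C, we take $A=(z^2-s_1^2)(z^2-s_2^2)$ and
\[
B\equiv \tfrac12 s_i(\alpha_i^m+\beta_i^m)+\tfrac12(\alpha_i^m-\beta_i^m)z \pmod{z^2-s_i^2}.
\]
These formulas are the usual parametrizations of the Kleinian surfaces $bc=s^n$ and $X^2-\tau Y^2=\tau^{n/2}$ as $\bC^2/\Gamma$. In type A, the group $\Gamma$ consists of the maps $(\alpha,\beta)\mapsto(\varepsilon\alpha,\varepsilon^{-1}\beta)$ with $\varepsilon^m=1$. In type C, it also contains the maps $(\alpha,\beta)\mapsto(\varepsilon\beta,-\varepsilon^{-1}\alpha)$ with $\varepsilon^m=-1$.

Our morphism is thus the quotient by $\Gamma^2\rtimes\mathfrak{S}_2$ onto an open subset of $Z$, and it is \'etale in codimension one. So $F$ pulls back to an invariant regular tensor on $\{\Delta\neq0\}$, which we again call $F$.

Where $s_1s_2\neq0$, we use the coordinates $s_i$ and $u_i\coloneqq\alpha_i^m s_i^{-m/2}$, a square root of $s_i$ being chosen if $m$ is odd. In both types, $B(s_i)=s_i^{n/2}u_i$. Let $p_i=\partial_{s_i}$ and $\eta_i=u_i\partial_{u_i}$ in these coordinates. Viewed as functions on the cotangent bundle, they satisfy
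\begin{equation}\label{e.fields}
\alpha_i\partial_{\alpha_i}=s_ip_i+\tfrac m2\eta_i,\qquad \beta_i\partial_{\beta_i}=s_ip_i-\tfrac m2\eta_i .
\end{equation}
Consider the torus $(\bC^*)^2$ that gives $\alpha_i$ and $\beta_i$ opposite weights. By $\Gamma^2$-invariance, the weights occurring in $F$ are divisible by $m$. This gives a finite expansion
\begin{equation}\label{e.expansion}
F=\sum_{\chi\in\bZ^2}F_\chi(s,p,\eta)\,u_1^{\chi_1}u_2^{\chi_2},
\end{equation}
where $F_\chi$ is a polynomial in the $p_i$ and $\eta_i$ with coefficients in
\[
s_1^{m\chi_1/2}s_2^{m\chi_2/2}\,\bC[s_1^{\pm1},s_2^{\pm1},\Delta^{-1}].
\]
It is homogeneous of degree $d/2$ when $s_i$, $p_i$ and $\eta_i$ are given the degrees $1$, $-1$ and $0$. Put
\[
L\coloneqq\max\{\chi_1-\chi_2\mid F_\chi\neq0\}.
\]
By $\mathfrak{S}_2$-invariance, $L\geq0$ and $|\chi_1-\chi_2|\leq L$ whenever $F_\chi\neq 0$. In type C, invariance under the second copy of $\Gamma$ gives in addition
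\begin{equation}\label{e.symmetry}
F_{(\chi_1,\chi_2)}(s_1,s_2,p_1,p_2,\eta_1,\eta_2)=\pm F_{(\chi_1,-\chi_2)}(s_1,-s_2,p_1,-p_2,\eta_1,-\eta_2).
\end{equation}

We first determine the behaviour of $F_\chi$ along the coordinate axes.

\begin{lem}\label{l.axes}
Substitute rational functions of $(s_1,s_2)$ for the $p_i$ and $\eta_i$ in $F_\chi$, and call the result $f$.
\begin{enumerate}
\item If $\eta_1$, $\eta_2$, $p_2$ and $p_1-m\eta_1/(2s_1)$ have no pole along $s_1=0$, then $\ord_{s_1}f\geq m\chi_1/2$.
\item If $\eta_1$, $\eta_2$, $p_1$ and $p_2+m\eta_2/(2s_2)$ have no pole along $s_2=0$, then $\ord_{s_2}f\geq -m\chi_2/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to a power of $\Delta$, the term of \eqref{e.expansion} indexed by $\chi$ is a linear combination of monomials in the $\alpha_i$, $\beta_i$, $\partial_{\alpha_i}$ and $\partial_{\beta_i}$. The part of such a monomial with index $1$ is
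\[
\alpha_1^a\beta_1^b\partial_{\alpha_1}^c\partial_{\beta_1}^e
=u_1^{\chi_1}\,s_1^{(a+b-c-e)/2}\,(\alpha_1\partial_{\alpha_1})^c(\beta_1\partial_{\beta_1})^e,
\]
where $a-b-c+e=m\chi_1$. By \eqref{e.fields}, the substitution in (1) makes $\alpha_1\partial_{\alpha_1}$ regular along $s_1=0$ and makes $\beta_1\partial_{\beta_1}$ vanish there. The part with index $2$ has no pole. The order of the coefficient is therefore at least
\[
\frac{a+b-c-e}{2}+e=\frac{m\chi_1}{2}+b.
\]
Statement (2) follows in the same way, with the roles of $\alpha$ and $\beta$ exchanged.
\end{proof}

\subsection{Poles along $s_1=s_2$}\label{ss.collision}

Put
\[
w=s_1-s_2,\quad \bar s=s_1+s_2,\quad y=\log u_1-\log u_2,\quad \bar y=\log u_1+\log u_2 ,
\]
and let $p$, $\bar p$, $\eta$, $\bar\eta$ be the corresponding coordinate vector fields. Thus $2p=p_1-p_2$ and $2\bar p=p_1+p_2$, and similarly for $\eta$ and $\bar\eta$. We expand each $F_\chi$ as a Laurent series in $w$ and a polynomial in $p$ and $\eta$, with coefficients depending on $\bar s$, $\bar p$ and $\bar\eta$. The next lemma is the key estimate. The point is that its constants do not depend on $n$.

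\begin{lem}\label{l.collision}
If the monomial $w^ep^j\eta^{k-j}$ occurs in some $F_\chi$, then
\[
e\geq k-3L\qquad\text{and}\qquad e\geq -2L.
\]
\end{lem}

\begin{proof}
Fix $s_0\neq0$ and a branch of $z^{n/2}$ near $s_0$. Let $A_+=(z-s_1)(z-s_2)$, with $s_1$ and $s_2$ near $s_0$. Together with an arbitrary invertible class of $B$ modulo $A_+$, it determines a unique point of $Z$. Indeed, the defining congruence determines $C$ in type A, and it determines $B$ modulo $A_+(-z)$ in type C. Writing
\[
B\equiv z^{n/2}\exp\left(\tfrac12\bar y+v\,(z-\tfrac12\bar s)\right)\pmod{A_+},
\]
we obtain a smooth analytic chart of $Z$ meeting $\{w=0\}$, with coordinates
\[
\bar s,\qquad \bar y,\qquad \tau=w^2,\qquad v=y/w .
\]
Its coordinate vector fields are $\bar p$, $\bar\eta$ and
\[
\partial_\tau=\frac{P}{2w^2},\qquad \partial_v=w\eta,\qquad\text{where } P\coloneqq wp+y\eta .
\]
Give $w$, $y$, $P$ and $\eta$ the weights $1$, $1$, $2$ and $-1$. Then $\tau$, $v$, $\partial_\tau$ and $\partial_v$ have non-negative weights. As $F$ is regular in this chart, its expansion only involves monomials
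\begin{equation}\label{e.weights}
w^ay^iP^l\eta^{k-l}\qquad\text{with}\quad a\geq k-i-3l .
\end{equation}

Put $\pi=wp$, so that $P=\pi+y\eta$. Regard $F$ as a series in $w$, $y$, $\pi$ and $\eta$. Condition \eqref{e.weights} holds separately for the coefficient of each monomial in $\bar p$ and $\bar\eta$, for each power of $w$, and for each degree $k$ in $(\pi,\eta)$. It also holds separately for each value of $\chi_1+\chi_2$, by the linear independence of exponentials in $\bar y$. After fixing a general value of $\bar s$, the part containing our monomial has the form
\[
w^a\,G(y,\pi,\eta),\qquad G=\sum_{r=0}^k g_r(y)\,\pi^r\eta^{k-r},
\]
where $a=e-j$ and $g_j\neq0$. Each $g_r$ is a linear combination of the functions $\exp((\chi_1-\chi_2)y/2)$. Here $|\chi_1-\chi_2|\leq L$ and the parity of $\chi_1-\chi_2$ is fixed, so there are at most $L+1$ such functions. By the Vandermonde determinant, a non-zero $g_r$ vanishes to order at most $L$ at $y=0$.

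Let $g(y,\pi)$ be the homogeneous part of lowest degree of $G(y,\pi,1)$, and let $\nu$ be its degree. Then
\[
\nu\leq j+L,\qquad \deg_y g\leq L,\qquad \deg_\pi g\leq k.
\]
Let $l$ be the multiplicity of the factor $\pi+y$ in $g$. The last two inequalities give $l\leq L$ and $l\leq k$. When $G$ is written in terms of $y$, $P$ and $\eta$, the monomial $y^{\nu-l}P^l\eta^{k-l}$ occurs. Hence \eqref{e.weights} gives $a\geq k-\nu-2l$, and
\[
e=a+j\geq k-L-2l .
\]
The right hand side is at least $k-3L$ because $l\leq L$. It is at least $-2L$ because $2l\leq k+L$.
\end{proof}

\subsection{Conclusion}

\begin{prop}\label{p.slices}
The cones $\ZA_n$ for $n\geq6$, $\ZC_n$ for $n\geq12$, and $\ZB_n$ for $n\geq11$ are non-negative.
\end{prop}

\begin{proof}
Let $F$ be a non-zero tensor of degree $d$ on $\ZA_n$ or $\ZC_n$. Choose $\chi$ with $F_\chi\neq0$ and $\chi_1-\chi_2=L$. For constants $x_1$, $x_2$, $c$ and $c'$, we substitute
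\begin{equation}\label{e.test}
\begin{aligned}
\eta_1&=x_1+\frac{c\,s_1}{w},&\qquad p_1&=\frac{m x_1}{2s_1}+\frac{c'}{w},\\
\eta_2&=x_2-\frac{c\,s_2}{w},&\qquad p_2&=-\frac{m x_2}{2s_2}-\frac{c'}{w}
\end{aligned}
\end{equation}
in $F_\chi$, and we call the result $f(s_1,s_2)$. We have
\begin{equation}\label{e.invert}
p_1-\frac{m\eta_1}{2s_1}=\frac{c'-mc/2}{w},\qquad p_2+\frac{m\eta_2}{2s_2}=-\frac{c'+mc/2}{w}.
\end{equation}
At a general point $(s_1,s_2)$, the values of the $p_i$ and $\eta_i$ thus determine $c$ and $c'$, and then $x_1$ and $x_2$. So \eqref{e.test} is an invertible linear map there, and $f\neq0$ for general constants.

The function $f$ is the product of $s_1^{m\chi_1/2}s_2^{m\chi_2/2}$ with a homogeneous rational function, and it has total degree $d/2$. Hence $d/2$ is the sum of its orders along all lines through the origin. It has no pole outside $s_1s_2\Delta=0$, and we estimate the remaining orders.

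By \eqref{e.invert} and Lemma~\ref{l.axes}, the two axes together contribute at least $m(\chi_1-\chi_2)/2=mL/2$. Along $w=0$, the functions $\bar p$ and $\bar\eta$ are regular, while $p$ and $\eta$ have at most simple poles. By the first inequality of Lemma~\ref{l.collision}, this line contributes at least $-3L$. In type A we conclude that
\[
d\geq (m-6)L=(n-6)L .
\]
In type C there is one more line, $s_1+s_2=0$, along which all the functions in \eqref{e.test} are regular. By \eqref{e.symmetry} and the second inequality of Lemma~\ref{l.collision}, it contributes at least $-2L$. Therefore
\[
d\geq(m-10)L=(n-12)L .
\]
As $L\geq0$, this proves the assertion for $\ZA_n$ and $\ZC_n$.

Finally, suppose that $\ZB_n$ has a non-zero tensor of negative degree. Multiplying it by its image under the involution gives an invariant one. An invariant tensor is a symmetric multiderivation preserving the ring of invariants, so it descends to a non-zero tensor of negative degree on $\ZC_{n+1}$. This is impossible for $n\geq11$.
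\end{proof}

\section{Hypertoric slices in type A}\label{s.hypertoric}

In this section we treat partitions with at least four different part sizes. We reduce the problem to a cone over an elliptic curve.

\subsection{Removing a torus action}

\begin{lem}\label{l.torus}
Let $X$ be a cone on which $T=(\bC^*)^r$ acts by graded automorphisms, with quotient $X\to B$. Assume that some graded automorphism of $X$ acts on $T$ by inversion. Let $B'\to B$ be a finite surjective graded morphism of cones. Assume that there is a $\bC^*$-stable reduced divisor $H\subset B$ such that the following conditions hold outside a subset of codimension two in $B$.
\begin{enumerate}
\item Over $B\setminus H$, the morphism $X\to B$ is a principal $T$-bundle and $B'\to B$ is \'etale.
\item The morphism $B'\to B$ is ramified with index two along every divisor above $H$.
\item Near a point of $H$ with local equation $\ell$, we have
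\[
X\cong\{xy=\ell^k\}\times(\bC^*)^{r-1}
\]
over $B$, for some $k\geq1$. In a suitable basis of $T$, the first factor acts on $(x,y)$ with weights $(1,-1)$ and the others act by translation.
\end{enumerate}
If $B'$ is non-negative, then so is $X$.
\end{lem}

\begin{proof}
Suppose that $X$ has a non-zero tensor of negative degree. Take a $T$-weight component of it, and multiply it by its image under the given automorphism. We obtain a non-zero $T$-invariant tensor $F$ of degree $d<0$.

Let $\eta_1,\dots,\eta_r$ be the vector fields generating the action. They have degree zero. Let $\cA$ be the sheaf of $T$-invariant tensors over the open part of $B\setminus H$ where (1) holds and $B$ is smooth, and let $I=(\eta_1,\dots,\eta_r)$. Then
\[
\gr_I\cA=(\Sym T_B)[\eta_1,\dots,\eta_r].
\]
The initial form of $F$ is a non-zero polynomial in the $\eta_i$ whose coefficients are tensors of degree $d$. It suffices to show that these coefficients become regular on $B'$.

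Near a general point of $H$, choose \'etale coordinates $\ell,t_2,\dots,t_q$ on $B$, with dual vector fields $p_1,\dots,p_q$. The substitution $x=\alpha^k$, $y=\beta^k$, $\ell=\alpha\beta$ defines a smooth cover of $X$ that is \'etale in codimension one. Thus $F$ lies in the algebra $\cA'$ of torus-invariant tensors on this cover. Over $\sO_B[p_2,\dots,p_q,\eta_2,\dots,\eta_r]$, this algebra is generated by $\alpha\partial_\alpha$, $\beta\partial_\beta$ and $\partial_\alpha\partial_\beta$, with the single relation
\[
(\alpha\partial_\alpha)(\beta\partial_\beta)=\ell\,\partial_\alpha\partial_\beta .
\]
Since $k\eta_1=\alpha\partial_\alpha-\beta\partial_\beta$, the quotient $\cA'/I\cA'$ maps isomorphically onto
\[
R\coloneqq\sO_B[\ell p_1,\ \ell p_1^2,\ p_2,\dots,p_q]\subset\Sym T_B .
\]
The surjection $R[\eta_1,\dots,\eta_r]\to\gr_I\cA'$, followed by the map to $\gr_I\cA$, is injective. So $\gr_I\cA'\to\gr_I\cA$ is injective, and the initial form of $F$ has its coefficients in $R$. On $B'$ we can write $\ell=\sigma^2$ \'etale locally. Then $\ell p_1=\frac12\sigma\partial_\sigma$ and $\ell p_1^2=\frac14\partial_\sigma^2$ are regular.
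\end{proof}

\subsection{Intersections of three quadrics}

Write $|\bfu|^2$ for the sum of the squares of the coordinates of a vector $\bfu$. For $k_1,k_3\geq2$ and $k_2\geq1$, let $Y(k_1,k_2,k_3)$ be the subvariety of $\bC^2\times\bC^{k_1}\times\bC^{k_2}\times\bC^{k_3}$ defined by
\[
|\bfu_1|^2=s^2,\qquad |\bfu_2|^2=s'^2-s^2,\qquad |\bfu_3|^2=s'^2 .
\]
It has the following description as a covering. Let $J=J_1\sqcup J_2\sqcup J_3$ with $|J_i|=k_i$, and let
\[
V=\Big\{(t_j)\in\bC^J\ \Big|\ \sum_{j\in J} t_j=0\Big\}.
\]
The linear forms
\begin{equation}\label{e.forms}
t_j\ \ (j\in J),\qquad \ell=\sum_{j\in J_1}t_j,\qquad \ell'=-\sum_{j\in J_3}t_j
\end{equation}
on $V$ are pairwise non-proportional. Up to signs, $Y(k_1,k_2,k_3)$ is obtained from $V$ by adjoining a square root of each of them. It is thus a complete intersection that is smooth in codimension one, so it is a cone in our sense.

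\begin{lem}\label{l.quadrics}
The cone $Y(k_1,k_2,k_3)$ is non-negative.
\end{lem}

\begin{proof}
We begin with the cone
\[
E=\{v^2=\sigma'^4-\sigma^4\},\qquad \deg\sigma=\deg\sigma'=1,\quad \deg v=2 .
\]
The complement of its vertex is a principal $\bC^*$-bundle over an elliptic curve. Its tangent bundle is therefore an extension of two trivial line bundles with generators of degree zero. For the induced filtration, the leading coefficient of a non-zero homogeneous tensor is a non-zero regular function of the same degree. Hence $E$ is non-negative, as in \cite{BGG72}.

Next let $X=Y(2,k_2,2)$ with $k_2\leq2$. A sum of two squares is a product of two linear forms. If $k_2=2$, we apply Lemma~\ref{l.torus} with
\[
T=\mathrm{SO}_2^3,\qquad B=\bC^2,\qquad H=\{ss'(s'^2-s^2)=0\}.
\]
If $k_2=1$, we apply it with
\[
T=\mathrm{SO}_2^2,\qquad B=\{v^2=s'^2-s^2\},\qquad H=\{ss'=0\}.
\]
In both cases we take $B'=E$, with $s=\sigma^2$ and $s'=\sigma'^2$, and reflections provide the automorphism inverting $T$. So $X$ is non-negative.

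In general, put $Y=Y(k_1,k_2,k_3)$ and $Y'=Y(2,\min(k_2,2),2)$. Then $Y'\subset Y$ is the fixed locus of the sign changes of the omitted coordinates, and $Y'_{\reg}\subset Y_{\reg}$ by the Jacobian criterion. Extending covectors invariantly gives a $\bC^*$-equivariant embedding $T^*Y'_{\reg}\subset T^*Y_{\reg}$.

A general point of $T^*Y_{\reg}$ is represented by a general point of $Y$ and a general covector on the ambient space. If $k_i\geq3$, their components in $\bC^{k_i}$ span a non-degenerate plane, which $\mathrm{O}_{k_i}$ moves to the first coordinate plane. Hence the translates of $T^*Y'_{\reg}$ under $\prod_i\mathrm{O}_{k_i}$ are dense in $T^*Y_{\reg}$. A non-zero tensor of negative degree on $Y$ would therefore have a translate with non-zero restriction to $T^*Y'_{\reg}$, which is impossible.
\end{proof}

\subsection{Geometry of the slice}

\begin{prop}\label{p.hypertoric}
If $\cO_\lambda\subset\fsl_N$ has Jordan blocks of at least four different sizes, then some point of $\overline{\cO}_\lambda$ is smoothly equivalent to the vertex of a non-negative cone.
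\end{prop}

\begin{proof}
Let $a>b>c>d$ be the four largest sizes, and let $e$ be the next size, or $0$ if there is none. Define $\mu$ by replacing one part $a$ of $\lambda$ with $a-1$ and one part $e$ with $e+1$. Let $X$ be the intersection of $\overline{\cO}_\lambda$ with the Slodowy slice at an element of $\cO_\mu$. The action map $\mathrm{SL}_N\times X\to\overline{\cO}_\lambda$ is smooth, and $X$ is normal by \cite{KP79}.

By Maffei's theorem \cite[Theorem~8]{Maf05}, the variety $X$ is the image of a Nakajima quiver variety of type A in the corresponding affine quiver variety. The framing at the vertex $i$ is the multiplicity $w_i$ of $i$ in $\mu$. The dimension at $i$ is $\sum_{j>i}(\lambda^t_j-\mu^t_j)$, where $\lambda^t$ and $\mu^t$ are the transposed partitions. This number is $1$ for $e+1\leq i\leq a-1$ and $0$ otherwise.

We describe the affine quiver variety explicitly. Take a path with vertices $e+1,\dots,a-1$, join each vertex $i$ to an extra vertex by $w_i$ edges, called spokes, and orient all edges. Each edge $\epsilon$ carries two coordinates $x_\epsilon$ and $y_\epsilon$ of degree one. The moment map equations say that the products $t_\epsilon=x_\epsilon y_\epsilon$ form a flow on this graph. Let $\Lambda$ be the lattice of integral flows and $V=\Lambda\otimes\bC$. The ring of invariants is
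\[
\bigoplus_{\nu\in\Lambda}\sO(V)\,r^\nu,\qquad r^\nu\coloneqq\prod_\epsilon x_\epsilon^{\max(\nu_\epsilon,0)}y_\epsilon^{\max(-\nu_\epsilon,0)}.
\]
Every edge lies on a cycle, so no $t_\epsilon$ vanishes identically on $V$ and this ring is a domain. The points where all $t_\epsilon\neq0$ have closed free orbits, so they are stable. The image in Maffei's theorem is therefore dense as well as closed, and the displayed ring is $\sO(X)$.

The torus $T$ with character lattice $\Lambda$ acts on $X$ with quotient $V$. It is inverted by exchanging all $x_\epsilon$ with $y_\epsilon$. Divide the spokes into those at vertices $\leq d$, those at $c$, and those at vertices $\geq b$. These three sets $J_1$, $J_2$ and $J_3$ have cardinalities $k_1\geq2$, $k_2\geq1$ and $k_3\geq2$. A flow is determined by its values on the spokes, whose sum is zero. Up to sign and repetition, the $t_\epsilon$ are exactly the forms \eqref{e.forms}.

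Let $H\subset V$ be the union of their zero sets. Off $H$, all $r^\nu$ are invertible, so $X\to V$ is a principal $T$-bundle there. Fix one of the forms $t_\epsilon$, and suppose that $k$ edges give this form up to sign. Choose a basis $\nu_1,\dots,\nu_q$ of $\Lambda$ on which it takes the values $1,0,\dots,0$. After inverting the other forms, the elements $r^{\nu_2},\dots,r^{\nu_q}$ become invertible, and $r^{\nu_1}r^{-\nu_1}$ is a unit times $t_\epsilon^k$. This is the local model required in Lemma~\ref{l.torus}. Applying that lemma with $B=V$ and $B'=Y(k_1,k_2,k_3)$, we deduce from Lemma~\ref{l.quadrics} that $X$ is non-negative.
\end{proof}

\section{Proofs of Theorems \ref{t.not-symplectic} and \ref{t.not-fg}}

\subsection{Finite generation and differential operators}

We use the cancellation rule of Kraft and Procesi; see \cite[Proposition~3.1]{KP81} for type A and \cite[Theorem~12.3]{KP82} for the other classical types. Suppose that $\cO_\mu\subset\overline{\cO}_\lambda$, and that $\lambda$ and $\mu$ have the same first $r$ rows and the same first $c$ columns. Erasing these rows and columns does not change the smooth equivalence class of $\overline{\cO}_\lambda$ along $\cO_\mu$. In the orthogonal and symplectic cases, the erased rows must form a partition of the same type, and the type switches between orthogonal and symplectic when $c$ is odd.

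\begin{proof}[Proof of Theorem~\ref{t.not-fg}]
Let $Y$ be the normalization of $\overline{\cO}_\lambda$. The complement of $\cO_\lambda$ in $Y$ has codimension at least two, so
\[
\sO(Y)=\sO(\cO_\lambda),\qquad S(Y)=\sO(T^*\cO_\lambda),\qquad \cD(Y)=\cD(\cO_\lambda).
\]
By Proposition~\ref{p.transfer}, it suffices to find a point of $\overline{\cO}_\lambda$ that is smoothly equivalent to the vertex of a non-negative cone; such a point is automatically normal. In case \ref{i.four}, this is Proposition~\ref{p.hypertoric}.

In the other cases, put $c=\lambda_{i+1}$ and $n=\lambda_i-c$. We will define $\mu$ and erase the first $i-1$ rows and the first $c$ columns. This turns $\lambda$ into the regular partition $(n)$.

In case \ref{i.gapA}, replace $(\lambda_i,c)$ with $(\lambda_i-2,c+2)$. After cancellation, $\mu$ becomes $(n-2,2)$, and we obtain $\ZA_n$ with $n\geq6$.

In case \ref{i.gapBCD}, the parity assumption on $\lambda_i$ ensures that the first $i-1$ rows form a partition of the required type. If $n$ is even, replace $(\lambda_i,c)$ with $(\lambda_i-4,c+4)$. After cancellation we get the partition $(n-4,4)$ for $\fsp_n$, and hence $\ZC_n$ with $n\geq12$. If $n$ is odd, then either $c=0$ or $c$ has even multiplicity in $\lambda$, so $\lambda_{i+2}=c$. Replace $(\lambda_i,c,c)$ with $(\lambda_i-4,c+3,c+1)$. After cancellation we get the partition $(n-4,3,1)$ for $\fso_n$, and hence $\ZB_n$ with $n\geq11$.

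In each case we conclude by Lemma~\ref{l.slices} and Proposition~\ref{p.slices}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.regular}]
The regular partitions in types $A_r$, $B_r$, $C_r$ and $D_r$ are $(r+1)$, $(2r+1)$, $(2r)$ and $(2r-1,1)$, so Theorem~\ref{t.not-fg} applies with $i=1$. A partition with at most three different part sizes and with all differences $\lambda_i-\lambda_{i+1}$ at most $5$ satisfies $\lambda_1\leq15$.
\end{proof}

\subsection{Symplectic singularities}

The following criterion applies in every type.

\begin{prop}\label{p.subalgebra}
Let $\fg$ be a semisimple Lie algebra, and let $\fg_1\subset\fg$ be a subalgebra of type $A_r$ $(r\geq5)$, $B_r$ $(r\geq5)$ or $C_r$ $(r\geq6)$. Let $\cO\subset\fg$ be a nilpotent orbit containing $e_1+e_2$, where $e_1$ is a regular nilpotent element of $\fg_1$ and $e_2$ centralizes $\fg_1$. Then $\overline{T^*\cO}^{\aff}$ is not a symplectic variety.
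\end{prop}

\begin{proof}
The regular orbit $\cO_1\subset\fg_1$ is the smooth locus of the nilpotent cone of $\fg_1$, which is normal \cite{Kos63}. By Lemma~\ref{l.slices} and Propositions~\ref{p.slices} and~\ref{p.transfer}, it has a polar arc.

Embed $\cO_1$ in $\cO$ by $x\mapsto x+e_2$, and let $\kappa$ be the Killing form of $\fg$. For $a,b\in\fg_1$, we have $\kappa(e_2,[a,b])=\kappa([e_2,a],b)=0$, so
\[
\kappa(x+e_2,[a,b])=\kappa(x,[a,b]).
\]
Thus the Kostant--Kirillov--Souriau form of $\cO$ restricts to a non-zero multiple of that of $\cO_1$. The result follows from Lemma~\ref{l.arc}.
\end{proof}

For example, the proposition applies to the regular nilpotent elements of Levi subalgebras of type $A_5$ in $E_6$, $E_7$ and $E_8$.

\begin{proof}[Proof of Theorem~\ref{t.not-symplectic}]
Let $e\in\cO_\lambda$ and put $k=\lambda_1$. If $\fg=\fsl_N$, a Jordan block of size $k$ gives a decomposition $e=e_1+e_2$, with $e_1$ regular in $\fg_1=\fsl_k$ and $e_2$ centralizing $\fg_1$. Proposition~\ref{p.subalgebra} yields $k\leq5$. The bound on the number of sizes follows from Theorem~\ref{t.not-fg}.

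Now let $\fg=\fso_N$ (resp.\ $\fsp_N$). If $k$ is odd (resp.\ even), then one Jordan block of size $k$ can be chosen to be an orthogonal direct summand of the natural representation. We get a decomposition as above with $\fg_1=\fso_k$ (resp.\ $\fsp_k$). Otherwise, two blocks of size $k$ can be chosen on dual isotropic subspaces, and we take $\fg_1=\fsl_k$. In all cases, Proposition~\ref{p.subalgebra} excludes $k\geq11$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l.slices}}\label{a.slices}

We describe the slices by polynomial matrices. In type A this construction is due to Mirkovi\'c and Vybornov \cite{MV22}.

\subsection{Transversality}

Let $\mu_1,\dots,\mu_k$ be positive integers with sum $n$, and put $M_0=\diag(z^{\mu_1},\dots,z^{\mu_k})$. Let $\cM$ be the affine space of matrices
\[
M=M_0+(m_{ij}(z)),\qquad \deg m_{ij}<\min(\mu_i,\mu_j).
\]
Give $z$ weight $2$ and the entry $(i,j)$ weight $\mu_i+\mu_j$. All coordinates on $\cM$ then have positive degree.

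The module $Q_M=\bC[z]^k/M\bC[z]^k$ has the basis $z^je_i$, where $0\leq j<\mu_i$. Multiplication by $z$ is a matrix $x_M\in\fgl_n$ with characteristic polynomial $\det M$, and $x_0\coloneqq x_{M_0}$ is nilpotent of type $\mu$. The differential of $M\mapsto x_M$ at $M_0$ induces the obvious isomorphism from $T_{M_0}\cM$ onto
\[
\fgl_n/[\fgl_n,x_0]\cong\Ext^1_{\bC[z]}(Q_{M_0},Q_{M_0})\cong\bigoplus_{i,j}\bC[z]/(z^{\mu_i},z^{\mu_j}).
\]
So $\cM$ is a transverse slice to the orbit of $x_0$.

Assume now that $(-1)^{\mu_i}=\varepsilon$ is independent of $i$, and let $\cM'\subset\cM$ be defined by $M(-z)^t=\varepsilon M(z)$. For $M\in\cM'$, let $\langle f,g\rangle$ be the coefficient of $z^{-1}$ in the expansion at infinity of $f(-z)^tM(z)^{-1}g(z)$. This is a bilinear form on $Q_M$ satisfying
\[
\langle g,f\rangle=-\varepsilon\langle f,g\rangle,\qquad \langle zf,g\rangle=-\langle f,zg\rangle .
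\]
It is non-degenerate at $M_0$, so it can be trivialized on an \'etale neighbourhood of $M_0$ in $\cM'$. This neighbourhood then maps to $\fg=\fsp_n$ if $\varepsilon=1$, and to $\fg=\fso_n$ if $\varepsilon=-1$. Changing the trivialization only conjugates $x_M$, so $T_{M_0}\cM'\to\fg/[\fg,x_0]$ is injective by the previous paragraph. Both spaces have dimension
\[
\sum_{i<j}\min(\mu_i,\mu_j)+\sum_i\lfloor\mu_i/2\rfloor ,
\]
and we again obtain a transverse slice.

For $\fgl_n$, for $\fsp_n$, and for $\fso_n$ with $n$ odd, the nilpotent cone is normal and its ideal is generated by the coefficients of the characteristic polynomial \cite{Kos63}. At $x_0$, it is therefore smoothly equivalent to the subscheme $\{\det M=z^n\}$ of $\cM$, or of $\cM'$, at $M_0$. By the contracting $\bC^*$-action, this subscheme is normal and connected, so it is a cone.

\subsection{The three slices}

For $(\mu_1,\mu_2)=(2,n-2)$ in $\cM$, and for $(\mu_1,\mu_2)=(4,n-4)$ in $\cM'$, write respectively
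\[
M=\begin{pmatrix}A&B\\-C&D\end{pmatrix}\qquad\text{and}\qquad M=\begin{pmatrix}A&\sqrt{-1}\,B(z)\\ \sqrt{-1}\,B(-z)&D\end{pmatrix}.
\]
The equation $\det M=z^n$ becomes $AD+BC=z^n$ in the first case and $AD+B(z)B(-z)=z^n$ in the second. It determines $D$, and we obtain $\ZA_n$ and $\ZC_n$ with their gradings.

For odd $n$, let $\ZB_n$ be the cone $\{\det M=z^n\}\subset\cM'$ attached to $(1,3,n-4)$. Here
\[
M=\begin{pmatrix}z&a&b\\-a&A_0&B_0(z)\\-b&-B_0(-z)&D_0\end{pmatrix},
\]
where $a$ and $b$ are scalars, $A_0$ and $D_0$ are odd monic polynomials of degrees $3$ and $n-4$, and $\deg B_0\leq2$. Put
\[
A=zA_0+a^2,\qquad B=\sqrt{-1}\,(zB_0+ab),\qquad D=zD_0+b^2 .
\]
Expanding the determinant gives
\[
z\det M=AD+B(z)B(-z).
\]
The coefficients of $A$, $B$ and $D$ generate the invariants of the involution $(a,b)\mapsto(-a,-b)$ of $\cM'$. The only relation among them is $A(0)D(0)+B(0)^2=0$, which is the constant term of the equation $AD+B(z)B(-z)=z^{n+1}$. Hence the quotient of $\ZB_n$ by this involution is $\ZC_{n+1}$, compatibly with the gradings. \qed

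\end{document}
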